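\documentclass{amsart}

\title[Complete sentences with maximal models in several cardinalities]{A Short Construction of Complete $\lomegaone$-Sentences with Maximal Models in Several Cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry,amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{question}[Thm]{Open Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\lomegaone}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pow}{\mathcal{P}}

\begin{document}

\begin{abstract}
Starting from a homogeneously characterizable cardinal $\kappa$, Baldwin and Souldatos gave complete $\lomegaone$-sentences with maximal models in $\kappa$ and in $\kappa^+$, $\kappa^\omega$, $\kappa^{\aleph_\alpha}$ or $2^\kappa$. We obtain these results from one elementary construction, which uses a single model of the sentence characterizing $\kappa$. It also answers a question of theirs: there is a complete sentence with a predicate $B$ whose models have size at most $|B|^+$, and which attains this bound for every infinite value of $|B|$.
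\end{abstract}
\maketitle

Complete sentences of $\lomegaone$ that characterize uncountable cardinals were found by Malitz \cite{Malitz}, Baumgartner \cite{Baum}, Knight \cite{Knight} and Hjorth \cite{Hjorth}. Incomplete sentences with maximal models in several cardinalities appear in \cite{BKS} and \cite{SinS}. The first complete examples are those of Baldwin and Souldatos \cite{BS}, who place one maximal model in any homogeneously characterizable $\kappa$ and another in $\kappa^+$ or, under suitable cardinal arithmetic, in a power of $\kappa$. Their constructions treat these cardinals separately, and for $\kappa^+$ and $\kappa^\omega$ they attach a model characterizing $\kappa$ to each point of an order or a tree. Baldwin and Shelah \cite{BSh} later found a complete sentence with maximal models cofinal in the first measurable, by a much longer argument.

It is observed in \cite{BS} that the case of $\kappa^+$ would be immediate from a complete sentence that bounds its models by $|B|^+$ and always attains the bound. The existence of such a sentence is left open there. (Hjorth's first construction gives the bound, but does not attain it over a set of size $\lambda=\lambda^\omega$; see \cite[\S2]{SoulNotes} and \cite{LS}.) We write one down. To bound a set by $|B|$, we add a generic family of maps from $B$ onto it. We bound this family by adding a second family of maps onto the first, and continue through $\omega$ levels. Evaluating a map lowers the level, so finite sets have finite closures and a plain back-and-forth proves completeness. The large models are given by a formula.

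The levels are the new ingredient. Lemma~\ref{freeze} is a form of \cite[Theorem 1.5]{BS}, which rests on the mergers of \cite{BFKL}; we prove it from scratch. The formula in Theorem~\ref{levels} is the classical one for independent functions, going back to Hausdorff (see \cite{EK}), and independent families were used in this subject by Baumgartner \cite{Baum}. A back-and-forth over a fixed structure of values occurs in \cite{Hjorth}. Numbered references to \cite{BS} are to the arXiv version.

\medskip
\textbf{Structure of the paper}:

Section~\ref{general} contains the construction. In Section~\ref{successor} we apply it to a dense linear order and get the main theorem, on $\kappa$ and $\kappa^+$ \cite[Theorem 1.6]{BS}. We also explain why the argument printed for that theorem seems to need an addition. In Section~\ref{many} the same construction gives the maximal models of \cite[Theorems 2.1, 2.3 and 3.1]{BS}. Two of those theorems also say where maximal models do \emph{not} occur. These clauses are proved in Section~\ref{exact}, on which nothing earlier depends.

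\section{The basic construction}\label{general}

Vocabularies are countable and relational, with functions given by their graphs. The letters $\kappa,\lambda,\nu$ denote infinite cardinals. A sentence is \emph{complete} if it has no finite model and, up to isomorphism, exactly one countable model. \emph{Extension} means $\lomegaone$-elementary extension, written $\prec$, and a model is \emph{maximal} if it has no proper extension.\footnote{If one adds predicates for the orbits of tuples in the countable model of a complete sentence, $\prec$ becomes the substructure relation. So the existence results below also hold for maximality under substructure.} The union of a $\prec$-chain extends each member of the chain. Hence, if the models of a sentence are bounded in size, each of them has a maximal extension.

\begin{Def}
A sentence \emph{characterizes} $\nu$ if it has a model of size $\nu$ and no larger one, and $\nu$ is \emph{characterizable} if some complete sentence characterizes it. A complete sentence $\theta$ with a unary predicate $U$ \emph{homogeneously characterizes} $\kappa$ if
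\begin{enumerate}
\item $\theta$ characterizes $\kappa$ and has a maximal model $M$ with $|U^M|=\kappa$;
\item in the countable model of $\theta$, the set $U$ is infinite and each of its permutations extends to an automorphism.
\end{enumerate}
\end{Def}

\begin{Fact}[\cite{Hjorth}; see {\cite[\S1]{SoulNotes}}]\label{uncountable}
$\aleph_0$ is not homogeneously characterizable.
\end{Fact}

From now on $\theta$ and $U$ homogeneously characterize $\kappa$. We use $\theta$ only to keep one set from growing.

\begin{Not}
Let $\sigma$ be a sentence with a unary predicate $B$. The models of the sentence $\sigma^\theta$ are the triples $(M,\pi,A)$ in which $M\models\theta$ and $A\models\sigma$ are disjoint and $\pi\colon U^M\to B^A$ is a surjection with infinite fibers.
\end{Not}

\begin{Lem}\label{freeze}
Suppose that $\sigma$ is complete and that, for each $\lambda\le\kappa$, there is a largest size $h(\lambda)$ of a model of $\sigma$ with $|B|=\lambda$. Then $\sigma^\theta$ is complete and has a maximal model of size $\max\{\kappa,h(\lambda)\}$ for every $\lambda\le\kappa$. Each model of $\sigma^\theta$ has size at most one of these cardinals.
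\end{Lem}

\begin{proof}
Let $(M,\pi,A)$ and $(M',\pi',A')$ be countable models. Take isomorphisms $e\colon M\to M'$ and $g\colon A\to A'$. All fibers are countably infinite, so there is a bijection $v\colon U^M\to U^{M'}$ with $\pi' v=g\pi$. Extend the permutation $e^{-1}v$ to an automorphism $k$ of $M$. Then $ek\cup g$ is an isomorphism of the triples.

In any model, $\aleph_0\le|B|\le|M|\le\kappa$, so the size is at most $\max\{\kappa,h(|B|)\}$. Given $\lambda\le\kappa$, form a model $(M,\pi,A)$ with $M$ maximal, $|U^M|=\kappa$, $|B^A|=\lambda$ and $|A|=h(\lambda)$. Let $(M',\pi',A')$ be a maximal extension of it. Then $M'=M$, and therefore $B^{A'}=\pi(U^M)=B^A$. So this extension still has size $\max\{\kappa,h(\lambda)\}$.
\end{proof}

The sentences $\sigma$ that we need do not involve $\theta$ or $\kappa$.

\begin{Def}\label{def:levels}
Let $\psi$ be a complete sentence and $C(x,y)$ a formula such that, in every model $N$ of $\psi$, each set $C_a=\{c\in N: C(a,c)\}$ is nonempty. A model of $\sigma(\psi,C)$ is the disjoint union of a model $N$ of $\psi$, a set $B$, and sets $P_{a,n}$ for $a\in N$ and $1\le n<\omega$, together with a function $f$ as follows.

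Let $P$ be the union of these $P_{a,n}$, and call $n$ the \emph{level} of the elements of $P_{a,n}$. Put $P_{a,0}=C_a$, and for $p\in P_{a,n+1}$ put $T_p=P_{a,n}$. The function $f$ is defined on $P\times B$, with $f(p,b)\in T_p$, and satisfies two axioms.
\begin{enumerate}[({A}1)]
\item If $a\in N$, $n<\omega$ and $s$ is a finite partial function from $B$ to $P_{a,n}$, then infinitely many $p\in P_{a,n+1}$ satisfy $f(p,b)=s(b)$ for all $b\in\dom s$.
\item If $t$ is a finite partial function on $P$ with $t(p)\in T_p$ for all $p\in\dom t$, then infinitely many $b\in B$ satisfy $f(p,b)=t(p)$ for all $p\in\dom t$.
\end{enumerate}
\end{Def}

With a binary predicate for each level, this is a sentence of $\lomegaone$. Taking $s$ and $t$ empty shows that $B$ and all the $P_{a,n+1}$ are infinite.

\begin{Thm}\label{levels}
Let $\sigma=\sigma(\psi,C)$.
\begin{enumerate}
\item A model of $\sigma$ has size $\max\{|N|,|B|\}$, and $|C_a|\le|B|$ for all $a\in N$.
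\item If $N\models\psi$, $|N|\le2^\lambda$ and $|C_a|\le\lambda$ for all $a\in N$, then $N$ is the $\psi$-part of a model of $\sigma$ with $|B|=\lambda$.
\item $\sigma$ is complete.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) For $p\in P_{a,n+1}$, axiom (A2) shows that $f(p,\cdot)$ maps $B$ onto $P_{a,n}$. So $|P_{a,n}|\le|B|$ for all $n\ge0$.

(2) Let $B$ be the set of pairs $(u,r)$ with $u\subseteq\lambda$ finite and $r\colon\pow(u)\to\lambda$. Then $|B|=\lambda$. Give each $P_{a,n+1}$ size $\lambda$, and use it to list the finite partial functions from $B$ to $P_{a,n}$ as $(s_p:p\in P_{a,n+1})$. Since $|P|\le2^\lambda$, we can choose distinct sets $x_p\subseteq\lambda$ for $p\in P$. Choose also surjections $e_p\colon\lambda\to T_p$. For $b=(u,r)$ put
\[
f(p,b)=\begin{cases}
s_p(b)&\text{if }b\in\dom s_p,\\
e_p(r(x_p\cap u))&\text{otherwise.}
\end{cases}
\]
Axiom (A1) holds because $s$ has infinitely many finite extensions $s_p$. For (A2), note that the sets $x_p\cap u$, for $p\in\dom t$, are distinct for all sufficiently large finite $u$. For each such $u$ there is an $r$ with $e_p(r(x_p\cap u))=t(p)$ for all $p\in\dom t$. This gives infinitely many pairs $b=(u,r)$, and all those outside the finite set $\bigcup_{p\in\dom t}\dom s_p$ are as required.

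(3) By (2), $\sigma$ has a countable model. Let $A$ and $A'$ be two of them. As $\psi$ is complete, we may assume that they have the same $N$. Call a finite $X\subseteq P\cup B$ \emph{closed} if $N\cup X$ is closed under $f$. Every finite subset of $P\cup B$ lies in a closed set, since $f(\cdot,b)$ lowers levels and takes no values in $B$. We show that the isomorphisms $j\colon N\cup X\to N\cup X'$ which fix $N$ pointwise, with $X$ and $X'$ closed, form a back-and-forth system. The identity on $N$ is one of them.

By symmetry it suffices to extend such a $j$ to a given closed $Y\supseteq X$. Add the elements of $Y\setminus X$ one at a time: first those in $P$, in order of increasing level, and then those in $B$. Every intermediate set is closed, so we may assume that $Y\setminus X$ has one element. If this element is $p\in P_{a,n+1}$, then (A1) gives $p'\in P'_{a,n+1}\setminus X'$ with
\[f'(p',j(b))=j(f(p,b))\quad\text{for all }b\in X\cap B.\]
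If it is $b\in B$, then (A2) gives $b'\in B'\setminus X'$ with
\[f'(j(p),b')=j(f(p,b))\quad\text{for all }p\in X\cap P.\]
Sending $p$ to $p'$, or $b$ to $b'$, extends $j$ within the system. Hence $A\cong A'$.
\end{proof}

\section{Maximal models in $\kappa$ and $\kappa^+$}\label{successor}

We first answer the $\lomegaone$ part of \cite[Open Question 1.7]{BS}.

\begin{Thm}\label{twocardinal}
There is a complete sentence $\sigma_+$ with a predicate $B$ such that, for every $\lambda$, the largest size of a model of $\sigma_+$ with $|B|=\lambda$ is $\lambda^+$.
\end{Thm}

\begin{proof}
Let $\psi$ say that $N$ is a dense linear order without endpoints, let $C_a=\{c:c<a\}$, and put $\sigma_+=\sigma(\psi,C)$. If $|B|=\lambda$, then every $C_a$ has size at most $\lambda$. A subset of $N$ of size $\lambda^+$ is then unbounded, so $N$, and with it the whole model, has size at most $\lambda^+$. The bound is attained by applying Theorem~\ref{levels}(2) to the lexicographic order $N=\lambda^+\times\mathbb{Q}$.
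\end{proof}

\begin{Thm}[Main theorem]\label{main}
If $\kappa$ is homogeneously characterizable, then some complete $\lomegaone$-sentence characterizes $\kappa^+$ and has maximal models in both $\kappa$ and $\kappa^+$.
\end{Thm}

\begin{proof}
Apply Lemma~\ref{freeze} to $\sigma_+$, with $h(\lambda)=\lambda^+$. No model of $\sigma_+^\theta$ is larger than $\kappa^+$. Taking $\lambda=\kappa$ gives a maximal model of size $\kappa^+$. Taking $\lambda=\aleph_0$ gives one of size $\max\{\kappa,\aleph_1\}$, which is $\kappa$ by Fact~\ref{uncountable}.
\end{proof}

\begin{Rem}
The argument for \cite[Theorem 1.6]{BS} also uses a dense order, but bounds each initial segment by its own model of $\theta$. That yields the bound $\kappa^+$. It does not appear to yield a maximal model in $\kappa$: as long as the order has at most $\kappa$ points, one can put a copy of $\mathbb{Q}$ on top of it, attach fresh models to the new initial segments, and leave the old ones untouched. In $\sigma_+^\theta$, every initial segment in every extension is an image of the same set $B$, and this is what stops the growth.
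\end{Rem}

\section{Maximal models in powers of $\kappa$}\label{many}

For the remaining cardinals we change only $\psi$ and $C$.

\begin{Thm}\label{powers}
Let $\kappa$ be homogeneously characterizable.
\begin{enumerate}
\item Some complete sentence characterizes $2^\kappa$ and has a maximal model in $\max\{\kappa,2^\lambda\}$ for every $\lambda\le\kappa$.
\item If $\nu$ is characterizable and $2^{\aleph_0}\le\kappa\le\nu\le2^\kappa$, then some complete sentence characterizes $\nu$ and has maximal models in $\kappa$ and $\nu$.
\end{enumerate}
\end{Thm}

\begin{proof}
For (1), let $\psi$ describe an infinite set. For (2), let $\psi$ be a complete sentence characterizing $\nu$. In both cases adjoin two new distinguished points $0,1$ to the models of $\psi$, and let $C_a=\{0,1\}$ for all $a$.

In a model of $\sigma(\psi,C)$, axiom (A2) shows that distinct elements $p$ of level $1$ define distinct functions $f(p,\cdot)\colon B\to\{0,1\}$. The sets $P_{a,1}$ are disjoint and nonempty, so $|N|\le2^{|B|}$. By Theorem~\ref{levels} and the downward L\"owenheim--Skolem theorem, for $\lambda\le\kappa$ we get $h(\lambda)=2^\lambda$ in case (1) and $h(\lambda)=\min\{2^\lambda,\nu\}$ in case (2). Now apply Lemma~\ref{freeze}, using $\lambda=\aleph_0$ and $\lambda=\kappa$ for (2).
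\end{proof}

The next fact also underlies \cite[Theorem 2.3]{BS}. We use it only for the corollary after it.

\begin{Fact}[{\cite[Corollary 5.6]{SoulLin}}]\label{soulpow}
If $\kappa$ is characterizable and $\alpha<\omega_1$, then $\kappa^{\aleph_\alpha}$ is characterizable.
\end{Fact}

\begin{Cor}\label{kalpha}
Suppose that $\kappa\ge2^{\aleph_0}$ is homogeneously characterizable, $\alpha<\omega_1$ and $\aleph_\alpha\le\kappa$. Then some complete sentence characterizes $\kappa^{\aleph_\alpha}$ and has maximal models in $\kappa$ and $\kappa^{\aleph_\alpha}$.
\end{Cor}

\begin{proof}
Take $\nu=\kappa^{\aleph_\alpha}\le\kappa^\kappa=2^\kappa$ in Theorem~\ref{powers}(2).
\end{proof}

The corresponding statements in \cite{BS} assume $2^{\aleph_\alpha}<\kappa$. As in that paper, Theorem~\ref{powers}(1) can be combined with forcing.

\begin{Cor}
If ZFC is consistent, then so is the existence of a complete sentence with maximal models in uncountably many cardinalities.
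\end{Cor}

\begin{proof}
The cardinal $\kappa=2^{\aleph_0}$ is homogeneously characterizable \cite{Baum}. By Easton's theorem we may assume that $\kappa=\aleph_{\omega_1+1}$ and that $2^{\aleph_{\alpha+1}}=\aleph_{\omega_1+\alpha+2}$ for all $\alpha<\omega_1$. Theorem~\ref{powers}(1) gives a maximal model in each of these cardinals.
\end{proof}

\section{Excluding other maximal models}\label{exact}

To locate all maximal models of $\sigma^\theta$, we need to know that extending one of its two parts extends the whole.

\begin{Lem}\label{converse}
Let $\sigma$ be complete and let $(M,\pi,A)$ be a maximal model of $\sigma^\theta$. Then $M$ is maximal, and $A$ has no proper extension with the same $B$.
\end{Lem}

\begin{proof}
Let $M\prec M'$ and $A\prec A'$ with $B^{A'}=B^A$. Extend $\pi$ to $\pi'$ by sending the new elements of $U$ anywhere in $B$. It suffices to show that any formula $\varphi$ has the same truth value in $(M,\pi,A)$ and in $(M',\pi',A')$ at any tuples $\bar m\in M$, $\bar a\in A$.

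Apply the downward L\"owenheim--Skolem theorem to the pair of triples, in a countable fragment that includes $\sigma^\theta$, $\varphi$, the formulas defining the orbits in the countable models of $\theta$ and $\sigma$, and their relativizations. We may thus assume that both triples are countable. Then each finite subset of $M$ is fixed pointwise by some isomorphism $M\to M'$, and likewise for $A$.

The restriction map $\mathrm{Aut}(M)\to\mathrm{Sym}(U^M)$ is a continuous surjective homomorphism of Polish groups, so it is open \cite[Theorem 1.2.6]{BK}. Hence there is a finite $F\subseteq U^M$ such that every permutation fixing $F$ pointwise extends to an automorphism fixing $\bar m$. Now repeat the first paragraph of the proof of Lemma~\ref{freeze}. Choose $e$ to fix $\bar m$ and $F$, and $g$ to fix $\bar a$ and $\pi(F)$, all pointwise. Then $v$ can be chosen to fix $F$, and so $k$ can be chosen to fix $\bar m$. The isomorphism $ek\cup g$ fixes $\bar m\bar a$, as needed.
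\end{proof}

We apply this to two familiar structures. The trees are those of \cite{SoulNotes} and \cite[\S2]{BS}. We use fields of sets in place of the independent families of \cite[\S3]{BS}, because a maximal independent family on $\omega$ can consistently have size less than $2^{\aleph_0}$.

\begin{Thm}\label{spectra}
Let $\theta$ homogeneously characterize $\kappa$.
\begin{enumerate}
\item If $\theta$ has no maximal model below $\kappa$, then some complete sentence characterizes $2^\kappa$ and has maximal models in exactly the cardinals $\max\{\kappa,2^\lambda\}$ for $\lambda\le\kappa$.
\item Some complete sentence characterizes $\kappa^\omega$, has a maximal model in $\max\{\kappa,\lambda^\omega\}$ for every $\lambda\le\kappa$, and has no maximal model below $2^{\aleph_0}$. In particular, if $\kappa\le2^{\aleph_0}$, all its maximal models have size $2^{\aleph_0}$.
\end{enumerate}
\end{Thm}

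\begin{proof}
(1) Let $\sigma$ say that $V$ is a field of subsets of an infinite set $B$, that $V$ contains the singletons, and that each infinite member of $V$ splits into two infinite members. Identify points with singletons. Given two models, consider the isomorphisms between finite subfields that match each atom with one of the same finite size, or match two infinite atoms. They form a back-and-forth system: a new set cuts each atom into two pieces, and the matching atom can be cut in the same way. So $\sigma$ is complete, $(B,V)\prec(B,\pow(B))$, and $h(\lambda)=2^\lambda$.

Lemma~\ref{freeze} gives the upper bound and the listed maximal models of $\sigma^\theta$. By Lemma~\ref{converse}, every maximal model has $|M|=\kappa$ and $V=\pow(B)$, so its size is $\max\{\kappa,2^{|B|}\}$.

(2) Let $\sigma$ say that $B$ is a rooted tree of height $\omega$ in which every node has infinitely many immediate successors, and that $V$ is a set of infinite branches which covers $B$. Given two models, consider the isomorphisms between substructures consisting of finitely many nodes and branches, including the root, together with all nodes below them. A new node or branch leaves such a substructure at a last node. The image of that node has an unused immediate successor, and through it we find a matching node or branch. So these maps form a back-and-forth system. Hence $\sigma$ is complete, and adding all missing branches to $V$ gives an extension.

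The tree $\lambda^{<\omega}$ shows that $h(\lambda)=\lambda^\omega$, and Lemma~\ref{freeze} applies. By Lemma~\ref{converse}, a maximal model of $\sigma^\theta$ contains every branch of its tree, and there are at least $2^{\aleph_0}$ of them. Finally, $\kappa\le2^{\aleph_0}$ implies $\kappa^\omega=2^{\aleph_0}$.
\end{proof}

Part (2) also proves the case $\alpha=0$ of Corollary~\ref{kalpha} without Fact~\ref{soulpow}.

\section{Conclusion}

The sentence $\sigma_+$ needs an infinite disjunction to say that each element of $P$ has a level. So the first order part of \cite[Open Question 1.7]{BS} is not settled here.

\begin{question}[\cite{BS}]
Can $\sigma_+$ in Theorem~\ref{twocardinal} be replaced by an $\aleph_0$-categorical first order theory?
\end{question}

The cardinal arithmetic in Theorem~\ref{powers}(2) comes from coding the points of $N$ by subsets of $B$. We do not know whether it is needed.

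\begin{question}
Let $\kappa$ be homogeneously characterizable and let $\nu>\kappa$ be characterizable. Must some complete sentence characterize $\nu$ and have a maximal model in $\kappa$?
\end{question}

\end{document}
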